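\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HT}{\mathcal{HT}}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\OO}{\mathcal O}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}

\title[Components of marked strata]{A short proof that spin structures classify the components of marked strata of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calderon and Calderon--Salter that the non-hyperelliptic components of a stratum of abelian differentials over Teichm\"uller space are classified by $r$-spin structures. The main tool is the Birman exact sequence. No earlier generation theorem for spin mapping class groups is used, and neither is the Johnson filtration. The proof works in every genus $g\ge4$.
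\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$. Let $\kappa=(k_1,\dots,k_n)$ be a partition of $2g-2$ into positive integers, and put $r=\gcd(k_1,\dots,k_n)$. Write $\HT(\kappa)$ for the space of abelian differentials on marked Riemann surfaces with zeros of orders $k_1,\dots,k_n$, and $\HM(\kappa)$ for its quotient by the mapping class group $\Mod(S)$. The \emph{geometric monodromy group} of a component of $\HM(\kappa)$ is the image of its orbifold fundamental group in $\Mod(S)$. Equivalently, it is the stabilizer of a component of $\HT(\kappa)$ above it. Each point of $\HT(\kappa)$ determines an $r$-spin structure on $S$.

\begin{thmA}
Let $g\ge4$. Taking the $r$-spin structure is a $\Mod(S)$-equivariant bijection from the non-hyperelliptic components of $\HT(\kappa)$ to the $r$-spin structures on $S$. In particular:
\begin{enumerate}
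\item There are exactly $r^{2g}$ such components. If $r$ is even, then $(r/2)^{2g}2^{g-1}(2^g+1)$ of them have even parity and $(r/2)^{2g}2^{g-1}(2^g-1)$ have odd parity.
\item The geometric monodromy group of each non-hyperelliptic component of $\HM(\kappa)$ is the full stabilizer of an $r$-spin structure.
\end{enumerate}
\end{thmA}

If $r\notin\{g-1,2g-2\}$ there are no hyperelliptic components, so this counts all components.

\subsection*{Previous results}
Calderon \cite[Theorems 1.1 and 1.2]{Cal} treated $r\notin\{g-1,2g-2\}$ and $g\ge5$, with $g\ge13$ if $r=4$ and $g\ge21$ if $r=8$. For odd $r$ he proved Theorem A. For even $r$ he proved that there are finitely many components, that the numbers in (1) are lower bounds, and that the monodromy has finite index in the stabilizer. The best known result is due to Calderon and Salter \cite{CS1}, who proved Theorem A for all $g\ge5$ and later refined it to keep track of the zeros \cite{CS2}. By a different method, Hamenst\"adt \cite{Ham} found twist generators for the stabilizers of $2$-spin structures when $g\ge4$, and of odd $2$- and $4$-spin structures when $g=3$.

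The proofs in \cite{Cal,CS1} build a square-tiled surface in each component of each stratum, and then apply or extend Salter's generation theory \cite{Sal}. That theory uses the $D_n$ relations and a change-of-coordinates principle for spin structures. It identifies a subgroup by computing its symplectic image, computing its image under the Johnson homomorphism, and invoking Johnson's theorem on the kernel of that homomorphism.

\subsection*{What is new}
The proof below needs none of this machinery, and quotes no result from \cite{Cal,CS1,CS2,Ham,Sal}. It also covers $g=4$, where the general statement appears to be new. It therefore proves \cite[Conjecture 1.3]{Cal} in its full range. There are three steps.

In \S3 we build two square-tiled surfaces with a single zero. Their cylinder twists generate a group $\Gamma$ containing the twist about every nonseparating curve of winding number zero. In \S4 we show that $\Gamma$ is the whole spin stabilizer. This is the main new argument: we cut along a curve of winding number zero, and prove that the resulting disc-pushing group acts on cosets of $\Gamma$ through a Heisenberg group. In \S5 we reach all strata at once, by breaking up the zero and moving the new zeros to different heights.

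Several ideas are borrowed. Using cylinder twists on a Thurston--Veech surface follows \cite{Cal}. Lemma \ref{basic}(a) and the idea of pushing a curve of winding number $-1$ come from \cite{Sal,CS1}, and \cite{CS1} also treats $r=2g-2$ first. Step 3 of Proposition \ref{trans} is a form of Putman's connectivity argument \cite{Put}; the graph of curves of winding number $\pm1$ was shown to be connected in \cite{Ham}. For Heisenberg quotients of surface braid groups and their relation to winding numbers, see \cite{BPS}.

\section{Classical tools}

Throughout, $g\ge4$, $m=2g-2$ and $H=H_1(S;\Z)$. Curves are simple and closed. Two curves are \emph{dual} if they cross exactly once. A \emph{handle} is a one-holed torus. Twists are normalized by $[T_cd]=[d]+\pair{c,d}[c]$, and $[x,y]=xyx^{-1}y^{-1}$.

\subsection*{Mapping classes}
The following facts are in \cite[Chapters 3, 4, 6 and 8]{FM}.

If $c,d$ are dual, then $T_c(d)=T_d^{-1}(c)$ as unoriented curves, and $(T_cT_d)^3$ reverses $c$. The \emph{chain relations} say that $(T_cT_d)^6$ is the boundary twist of a neighbourhood of $c\cup d$, and that if $a,a'$ are disjoint and dual to $x$, then $(T_aT_xT_{a'})^4$ is the product of the two boundary twists of a neighbourhood of $a\cup x\cup a'$.

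In genus at least two, with at most one boundary circle, the mapping class group is generated by nonseparating twists. Given a genus two subsurface $Y\subset S$ with connected boundary, Lickorish's generating curves for $\Mod(S)$ can be placed so that all but one miss $\partial Y$, and the last meets each side of $\partial Y$ in one nonseparating arc. The group $\Mod(S)$ has trivial centre and surjects onto $\mathrm{Sp}(2g,\Z/2)$. For a surface with one boundary circle, every automorphism of $\pi_1$ fixing the boundary word is induced by a mapping class (Dehn--Nielsen--Baer).

Let $b$ be an oriented nonseparating curve, and let $R$ be the complement of an annular neighbourhood of $b$. Cap the left-hand copy of $b$ with a disc centred at $p$, obtaining a surface $\Sigma$ with one boundary circle. The \emph{push group} $\Pi(b)$ is the kernel of $\Mod(R)\to\Mod(\Sigma)$. We also regard its elements as mapping classes of $S$. The Birman exact sequence gives a $\Mod(R)$-equivariant isomorphism
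\[
\Pi(b)/\pair{T_b}\cong\pi_1(\Sigma,p).
\]
A simple loop $\gamma$ with left and right push-offs $\gamma',\gamma''$ corresponds to $T_{\gamma'}T_{\gamma''}^{-1}$; we multiply loops in the order that makes this a homomorphism.

The group $\Pi(b)$ is transitive on isotopy classes of simple arcs in $R$ joining a given point of one boundary circle to a given point of the other. Indeed, $\Mod(R)$ is transitive on them, and the stabilizer of an arc surjects onto $\Mod(\Sigma)$, because $\Sigma$ can be shrunk off the arc and the cap.

\subsection*{Winding numbers}
For $r\mid m$, an \emph{$r$-spin structure} is a class $\psi\in H^1(UTS;\Z/r)$ with value $1$ on the fibre of the unit tangent bundle. These correspond to $r$th roots of the canonical bundle \cite{Sipe}. The \emph{winding number} $\psi(c)$ of an oriented curve is the value of $\psi$ on its tangent lift. The group $H/rH$ acts simply transitively on $r$-spin structures by $(\psi+v)(c)=\psi(c)+\pair{v,c}$. Mapping classes act by $(f\psi)(c)=\psi(f^{-1}c)$, and $\Mod[\psi]$ denotes the stabilizer. By \cite{HJ},
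\begin{gather}
\psi(T_cd)=\psi(d)+\pair{c,d}\psi(c),\qquad\text{that is,}\qquad T_c\psi=\psi-\psi(c)[c],\label{twist}\\
\sum_{c\subset\partial Y}\psi(c)=\chi(Y)\quad\text{for a subsurface $Y$ lying to the left of its boundary.}\label{euler}
\end{gather}
Both formulas also hold for the integer winding numbers of a vector field, away from its zeros. So do parts (a) and (b) of the next lemma.

A nonseparating curve is \emph{admissible} if its winding number is $0$, and a \emph{unit curve} if its winding number is $\pm1$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] On the oriented nonseparating curves of a handle, $\psi$ is given by an integral linear form on homology. Hence every handle contains an admissible curve.
\item[(b)] Suppose a curve meets a connected subsurface $Y$ of positive genus in one arc, joining different boundary circles. By changing that arc, with its endpoints fixed, we can give the curve any winding number.
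\item[(c)] For each $v\in H$ there is $\tau_v\in\Mod(S)$, acting trivially on $H$, with $\tau_v\psi=\psi+2v$ for all $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a linear form agreeing with $\psi$ on two dual curves $x,y$ in the handle. By \eqref{twist}, the set of curves where they agree is invariant under $\pair{T_x,T_y}$. This group is transitive on the oriented nonseparating curves of the handle. Finally, a linear form on $\Z^2$ vanishes on some primitive vector.

(b) Cutting $Y$ along the arc leaves a connected surface of the same genus, which contains an admissible curve. By \eqref{euler}, a band sum with that curve changes the winding number by $+1$ or $-1$, according as the band leaves the arc on the left or the right. Repeat.

(c) We may assume $v$ is primitive. Take curves $c,c'$ of class $v$ bounding a two-holed torus on the left of $c$. Then $\psi(c')-\psi(c)=2$, so $T_cT_{c'}^{-1}$ works.
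\end{proof}

For even $r$, the formula $q([c])=\psi(c)+1$ defines a quadratic form on $H/2H$, whose Arf invariant is the parity of $\psi$ \cite{Joh}. The symplectic group has two orbits on quadratic forms, even and odd, of sizes $2^{g-1}(2^g\pm1)$. Thus Lemma \ref{basic}(c) shows that $\Mod(S)$ has one orbit on $r$-spin structures if $r$ is odd, and two orbits, of sizes $(r/2)^{2g}2^{g-1}(2^g\pm1)$, if $r$ is even.

\subsection*{Strata}
The horizontal vector field of a differential has index $-k_i$ at the $i$th zero. Its winding numbers modulo $r$ form the $r$-spin structure of the differential. They are locally constant, hence constant on components of $\HT(\kappa)$. The core of a flat cylinder has winding number zero, and is nonseparating because its period is nonzero. Shearing the cylinder shows that the twist about its core stabilizes the component.

We use three facts from Kontsevich and Zorich \cite{KZ}. Relative periods are local coordinates on a stratum. A zero can be broken into zeros of any prescribed positive orders with the same sum, without changing the flat structure outside a small disc \cite[\S4.2]{KZ}. Finally, $\HM(\kappa)$ has one non-hyperelliptic component if $r$ is odd and two if $r$ is even \cite[Theorem 1]{KZ}.

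\section{Two square-tiled surfaces}

Take a tree consisting of a central vertex $o$ and paths, called legs, issuing from it. The lengths of the legs are either
\[
(1,\underbrace{2,\dots,2}_{g-1})\qquad\text{or}\qquad(1,4,\underbrace{2,\dots,2}_{g-3}).
\]
Each tree has $2g$ vertices. Let $(o,a_0)$ be the leg of length one, and fix a leg $(o,a_1,c_0)$ of length two.

Colour the vertices alternately black and white, and take a unit square for each edge. Glue the squares at each black vertex into a horizontal cylinder, and those at each white vertex into a vertical cylinder. In the cylinder of $o$, make the squares of $oa_0$ and $oa_1$ adjacent. The result is a translation surface. Name the \emph{cores} of these cylinders after the vertices. Cores of adjacent vertices are dual, and all other pairs are disjoint. The complement of the cores consists of one disc about each corner point.

\begin{lemma}\label{proto}
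The surface has genus $g$ and a single zero $z$, and the cores form a basis of its homology. Its parity is odd for the first tree and even for the second.
\end{lemma}

\begin{proof}
The cores form a homology basis of their regular neighbourhood. For a leg $(o,a,c)$ of length two, orient $a$ parallel to $a_0$. Then $a-a_0$ and $c$ span a unimodular plane, orthogonal to all cores other than $a$ and $c$. Splitting off these planes one at a time leaves a chain $e_1,e_2,\dots$ of length $2$ or $6$. Orient it so that $\pair{e_i,e_{i+1}}=1$. A symplectic basis for its span is
\[
(e_1,e_2),\qquad\text{or}\qquad(e_1,e_2),\ (e_1+e_3,e_4),\ (e_1+e_3+e_5,e_6).
\]
So the intersection form is unimodular, and the neighbourhood has genus $g$ and one boundary circle. We have $q=1$ on every core, so $q(a-a_0)=0$ and the planes contribute nothing to the Arf invariant. The chains contribute $1$ and $1+0+1=0$, respectively.
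\end{proof}

Fix either surface and identify it with $S$. Let $\xi$ be the integer winding number on $S\setminus\{z\}$, and let $\phi=\xi\bmod m$ be the $m$-spin structure. Let $\Gamma\le\Mod[\phi]$ be generated by the twists about the cores. Admissible and unit curves refer to $\phi$ unless we say otherwise.

Let $R_0$ be a regular neighbourhood of all cores except $c_0$. Its complement is a disc about $z$ together with a band along $c_0$, so it is an annulus. One boundary circle $b_0$ of $R_0$ bounds a pair of pants with $a_0$ and $a_1$. It is dual to $c_0$. Orient it with $R_0$ on its left, so that $\xi(b_0)=-1$ by \eqref{euler}. We use $R_0$ to define $\Pi(b_0)$, which therefore acts on curves in $S\setminus\{z\}$.

\begin{lemma}\label{seed}
Every $f\in\Pi(b_0)$ lies in $T_{b_0}^k\Gamma$ for an integer $k$ with $|k|=|\xi(fc_0)|$.
\end{lemma}

\begin{proof}
Let $\Gamma_0\le\Mod(R_0)$ be generated by the twists about the cores in $R_0$. Let $Q$ be the image of $\Gamma_0\cap\Pi(b_0)$ in the fundamental group of the capped surface. It is a $\Gamma_0$-invariant subgroup, and we claim it is the whole group.

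After capping, $a_0$ and $a_1$ bound an annulus containing $p$. Replace them by one parallel circle through $p$. This circle and the other cores in $R_0$ form a spine of the capped surface. The spine is a tree of circles, which we root at the new circle. The root loop lies in $Q$, since it corresponds to $(T_{a_0}T_{a_1}^{-1})^{\pm1}$.

Inductively, suppose $Q$ contains a loop $\gamma_e$ that travels along the ancestors of a circle $e$, goes around $e$, and returns. It crosses each child $d$ of $e$ exactly once. So $T_d(\gamma_e)$ is a product of $\gamma_e$ and a loop $\gamma_d$ of the same kind for $d$. Hence $\gamma_d\in Q$. These loops generate the fundamental group of the spine, proving the claim.

Thus $f=T_{b_0}^kf'$ with $f'\in\Gamma_0$. As $f'$ preserves $\xi$ and $b_0$, formula \eqref{twist} gives $\xi(fc_0)=\pm k$.
\end{proof}

\begin{prop}\label{trans}
\begin{enumerate}
\item[(a)] The group $\Gamma$ is transitive on unoriented unit curves and on unoriented admissible curves. In particular, it contains the twist about every admissible curve.
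\item[(b)] If $b$ is nonseparating and $\phi(b)=-1$, then every element of $\Pi(b)$ preserving $\phi$ lies in $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: every admissible curve $c$ dual to $b_0$ lies in $\Gamma c_0$.}
Isotope $c$ to agree with $c_0$ outside $R_0$. Then $m\mid\xi(c)$. Let $b_1$ be the other boundary circle of $R_0$. The map $T_{b_0}T_{b_1}^{-1}$ is trivial in $\Mod(S)$, but it changes $\xi(c)$ by $\pm\chi(R_0)=\mp m$. So we may assume $\xi(c)=0$. By transitivity on arcs, $c=fc_0$ for some $f\in\Pi(b_0)$. Lemma \ref{seed} gives $f\in\Gamma$.

\emph{Step 2: neighbouring unit curves.}
Let $\OO=\Gamma b_0$ and $b\in\OO$. By Step 1, every admissible curve dual to $b$ lies in $\Gamma c_0$, so its twist lies in $\Gamma$.

Suppose a unit curve $b'$ is dual to $b$. For one sign $\varepsilon$, the curve $c=T_b^\varepsilon(b')$ is admissible, and it is dual to $b$. Hence $b'=T_c^\varepsilon(b)\in\OO$.

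Suppose instead that the unit curve $b'$ is disjoint from $b$ and that $b\cup b'$ is nonseparating. Choose a curve dual to both, and twist it about $b$ until it is a unit curve. Applying the first case twice gives $b'\in\OO$.

\emph{Step 3: all unit curves.}
Consider the genus two subsurfaces $Y$ with connected boundary. Both $Y$ and its complement contain unit curves: choose a dual pair there, cut along one curve, and adjust the other by Lemma \ref{basic}(b). Call $Y$ \emph{good} if it contains a curve of $\OO$. By Step 2, $\OO$ then contains all unit curves in the complement, and hence all unit curves in $Y$.

Let $Y$ be good, and let $d$ be a curve meeting each side of $\partial Y$ in one nonseparating arc. We claim that $T_d^{\pm1}Y$ is good. Choose a point in each component of $\partial Y\setminus d$. Join the two points on each side of $\partial Y$ by an arc disjoint from $d$, forming a curve $b$. The surface $Y$ cut along $d$ is a two-holed torus, and $b\cap Y$ joins its two boundary circles. By Lemma \ref{basic}(b) we can make $b$ a unit curve.

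The arc $b\cap Y$ does not separate $Y$, since $d$ joins its two sides. So Lemma \ref{basic}(b), applied to $Y$ cut along $b$, gives a unit curve $b'\subset Y$ dual to $b$. Now $b'\in\OO$, and consecutive terms of $b',\,b,\,T_d^{\pm1}b'$ are dual. Step 2 gives $b\in\OO$. The last curve lies in $T_d^{\pm1}Y$, and twisting it about $b$ would take it out of that subsurface, so we adjust it by Lemma \ref{basic}(b) instead. This is possible because $b=T_d^{\pm1}b$ also meets $T_d^{\pm1}Y$ in one nonseparating arc. We obtain a unit curve in $T_d^{\pm1}Y$ dual to $b$. It lies in $\OO$ by Step 2, proving the claim.

Choose $Y$ containing $b_0$, and place the Lickorish generators as in \S2. By the claim, if $fY$ is good then so is $ft^{\pm1}Y$ for each generator $t$. So every $fY$ is good, and $\OO$ contains all unit curves. Every admissible curve has a unit dual by Lemma \ref{basic}(b), so it lies in $\Gamma c_0$. This proves (a).

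\emph{Step 4: pushes.}
Since $1\ne-1$ in $\Z/m$, part (a) reduces (b) to the case $b=b_0$. By Lemma \ref{basic}(b), choose a curve $d$ that is nonseparating in $R_0$ and has $\xi(d)=m$. Let $d'$ be a band sum of $d$ with $b_0$ in $R_0$. Then $\xi(d')=m$ by \eqref{euler}, and $[d]-[d']=\pm[b_0]$. The push $f=T_dT_{d'}^{-1}$ lies in $\Gamma$ by (a), and $\xi(fc_0)=\pm m$ by \eqref{twist}. So Lemma \ref{seed} gives $T_{b_0}^m\in\Gamma$. Any $f\in\Pi(b_0)$ preserving $\phi$ has $m\mid\xi(fc_0)$, and so lies in $\Gamma$ by the same lemma.
\end{proof}

We need one consequence.

\begin{lemma}\label{chain}
Let $a,a'$ be disjoint admissible curves with nonseparating union. Let $x$ be an admissible or unit curve dual to both. If $b,c$ are the boundary curves of a neighbourhood $W$ of $a\cup x\cup a'$, then $T_bT_c\in\Gamma$.
\end{lemma}

\begin{proof}
If $x$ is admissible, use the chain relation. Otherwise orient $x$ so that $\phi(x)=-1$, and let $e$ bound a neighbourhood of $a\cup x$. Since $e$ bounds a pair of pants with the two sides of $x$, we have $T_e\in\Pi(x)$. Since $e$ separates, $T_e$ preserves $\phi$. So $T_e\in\Gamma$ by Proposition \ref{trans}(b).

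Orient $b$ and $c$ with $W$ on their left. Each bounds a pair of pants with $a$ and $a'$, so $\phi(b)=\phi(c)=-1$. Also $[b]=-[c]\ne0$. Hence $T_bT_c$ preserves $\phi$ by \eqref{twist}. As $b,c,e$ bound a pair of pants, $T_bT_cT_e^{-1}\in\Pi(b)$. Proposition \ref{trans}(b) puts this element in $\Gamma$ too.
\end{proof}

\section{The cylinder twists generate the spin stabilizer}

\begin{thm}\label{gen}
$\Gamma=\Mod[\phi]$.
\end{thm}

Fix an oriented admissible curve $a$. Let $R$ and $\Sigma$ be the cut and capped surfaces defining $\Pi(a)$. Put $\pi=\pi_1(\Sigma,p)$, and let $h=g-1$ be the genus of $\Sigma$.

Let $X\subset\Mod(S)/\Gamma$ be the $\Mod(R)$-orbit of the trivial coset. A point $s=f\Gamma$ of $X$ has a spin structure $\phi_s=f\phi$ and a stabilizer $\Gamma_s=f\Gamma f^{-1}$. Proposition \ref{trans} and Lemma \ref{chain} apply to each pair $(\phi_s,\Gamma_s)$. Since $\phi_s(a)=0$, the twist $T_a$ fixes $X$ pointwise, so $\pi$ acts on $X$. The kernel $K\le\pi$ of this action is invariant under $\Mod(R)$.

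For a simple loop $\gamma$, formula \eqref{euler} gives $\phi_s(\gamma')-\phi_s(\gamma'')=1$. Simple loops generate $\pi$, so \eqref{twist} yields
\begin{equation}\label{push}
\phi_{\gamma s}(d)=\phi_s(d)-\pair{\gamma,d}\qquad(\gamma\in\pi,\ d\subset R).
\end{equation}

Choose disjoint handles $U_1,\dots,U_h\subset R$, joined to $p$ by arcs, called \emph{tails}, that meet only at $p$. Then $\pi=F_1*\dots*F_h$, where $F_i$ is carried by $U_i$ and its tail. Order the handles and orient their boundary loops $\zeta_i\in F_i$ so that $\zeta_1\cdots\zeta_h$ is parallel to $\partial\Sigma$.

Call $\gamma\in F_i$ \emph{basic} if it comes from a nonseparating simple loop $\bar\gamma\subset U_i$ based at the end of the tail. Its push-offs are then $\bar\gamma$ and the band sum of $\bar\gamma$ with $a$ along the tail. A \emph{standard basis} of $F_i$ is a basis $x,y$ of basic loops with $[x,y]=\zeta_i^{\pm1}$. Every basic loop, or its inverse, belongs to one. The twists of $U_i$ take a standard basis $(x,y)$ to the standard bases $(xy^t,y)$ and $(x,yx^t)$ for all $t\in\Z$.

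\begin{lemma}\label{commute}
If $i\ne j$, then $[F_i,F_j]\subset K$.
\end{lemma}

\begin{proof}
Let $\gamma\in F_i$, $\delta\in F_j$ and $s\in X$. We must show that $\gamma\delta s=\delta\gamma s$.

\emph{Step 1: suppose $\gamma,\delta$ are basic and $\phi_s(\bar\gamma)=\phi_s(\bar\delta)=0$.}
In this step, winding numbers refer to $\phi_s$. A neighbourhood $L\subset S$ of $a\cup\bar\gamma\cup\bar\delta$ and the two tails is a four-holed sphere. Its complement is connected of genus $g-3\ge1$. By Lemma \ref{basic}(b), there is an admissible curve $x$ meeting $L$ in a single arc, which crosses $a$, follows the $i$th tail, and crosses $\bar\gamma$.

A neighbourhood of $a\cup x\cup\bar\gamma$ has two boundary curves. One is the band sum $c$ of $a$ and $\bar\gamma$ along the tail. The other, $b$, can be isotoped off $L$. Put $E=T_bT_c$.

The loop $\delta$ acts as $D=(T_{c'}T_{\bar\delta}^{-1})^{\pm1}$, where $c'$ is the band sum of $a$ and $\bar\delta$ along the $j$th tail. The curve $c'$ is a unit curve dual to $x$, so $D^{-1}x$ is a unit curve. Also $D$ fixes $a$, $\bar\gamma$ and $b$. Lemma \ref{chain}, applied to $x$ and to $D^{-1}x$, shows that $E$ and $D^{-1}ED$ lie in $\Gamma_s$.

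The loop $\gamma$ acts as $(T_cT_{\bar\gamma}^{-1})^{\pm1}=(ET_b^{-1}T_{\bar\gamma}^{-1})^{\pm1}$. Both $T_b$ and $T_{\bar\gamma}$ commute with $D$ and $E$. Therefore $\gamma^{-1}\delta^{-1}\gamma\delta$ acts as $E^{\mp1}D^{-1}E^{\pm1}D\in\Gamma_s$, as required.

\emph{Step 2: factoring into loops of winding number zero.}
Let $F_i$ act on the integral linear forms $w$ on $H_1(U_i)$ by $\gamma w=w-\pair{\gamma,\cdot}$. We claim that for every $w$ and every $\gamma\in F_i$ there is a factorization into basic loops
\[
\gamma=\gamma_N\cdots\gamma_1\qquad\text{with}\qquad(\gamma_{l-1}\cdots\gamma_1w)(\gamma_l)=0\quad\text{for all }l.
\]
Such factorizations can be concatenated and inverted. So it suffices to treat $\gamma=y$, where $(x,y)$ is a standard basis. We induct on $|k|$, where $k=w(y)$. The case $k=0$ is trivial.

Put $\varepsilon=\pair{x,y}=\pm1$. There are two factorizations into basic loops,
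\[
y=x^{-1}\cdot(xy)\qquad\text{and}\qquad y=(yx)\cdot x^{-1}.
\]
Writing each as $\gamma_2\gamma_1$, the pairs $\bigl(w(\gamma_1),(\gamma_1w)(\gamma_2)\bigr)$ are
\[
\bigl(w(x)+k,\ -w(x)-\varepsilon\bigr)\qquad\text{and}\qquad\bigl(-w(x),\ w(x)+k+\varepsilon\bigr).
\]
One pair has sum $k'=k-\operatorname{sgn}k$. Replacing $x$ by $xy^t$ changes its first entry by an arbitrary multiple of $k$. So we can put that entry between $0$ and $k'$ inclusive, and then the second entry lies there too. The induction hypothesis applies to both factors, proving the claim.

\emph{Step 3: the general case.}
By Lemma \ref{basic}(a), $\phi_s$ is given by integral linear forms on $U_i$ and $U_j$. Factor $\gamma$ and $\delta$ with respect to these forms. By \eqref{push}, each factor has winding number zero at the moment it is applied, and loops in one handle do not affect winding numbers in the other. So we can turn $\gamma\delta s$ into $\delta\gamma s$ by interchanging one factor of $\gamma$ with one factor of $\delta$ at a time, each time using Step 1.
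\end{proof}

\begin{lemma}\label{heis}
In $\pi/K$ the elements $\zeta_1,\dots,\zeta_h$ are equal. Their common value is central and generates the commutator subgroup.
\end{lemma}

\begin{proof}
Choose bases with $\zeta_1=[x_1,y_1]$ and $\zeta_2=[y_2,x_2]$, and put $u=y_1^{-1}y_2$. Consider the automorphism
\[
x_i\mapsto x_iu,\qquad y_i\mapsto u^{-1}y_iu\qquad(i=1,2)
\]
that fixes the other factors. It fixes each of the three terms of $\zeta_1\zeta_2=(x_1y_1x_1^{-1})\,u\,(x_2y_2^{-1}x_2^{-1})$. So it is induced by a mapping class and preserves $K$. Apply it to $[x_1,x_2]\in K$. Since $F_1$ and $F_2$ commute in $\pi/K$, we get there
\[
1=[x_1u,x_2u]=[x_1y_1^{-1},y_1^{-1}]\,[y_2,x_2y_2]=y_1^{-1}\zeta_1^{-1}y_1\,\zeta_2 .
\]
Thus $\zeta_1=y_1\zeta_2y_1^{-1}=\zeta_2$ in $\pi/K$. Likewise $\zeta_i=\zeta_{i+1}$ for every $i$. By Lemma \ref{commute}, the common value commutes with every $F_i$, and the quotient by it is abelian.
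\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $f\in\Mod[\phi]$. We simplify $f$ by multiplying it by elements of $\Gamma$. By Lemma \ref{basic}(b), choose an admissible curve $c$ dual to $a$. Using Proposition \ref{trans}(a), and $(T_aT_c)^3$ if necessary, we may assume that $f$ fixes the oriented curve $a$. So $f$ comes from $\Mod(R)$.

By \eqref{push}, a suitable push takes any nonseparating curve of $R$ to an admissible curve, without changing its isotopy class in $\Sigma$. Since nonseparating twists generate $\Mod(\Sigma)$, we may therefore assume $f\in\Pi(a)$.

Let $P\le\pi$ be the stabilizer of the trivial coset, so that $K\le P$. It remains to show that every $\gamma\in\pi$ preserving $\phi$ lies in $P$.

By \eqref{push}, the homology class of $\gamma$ lies in $mH_1(\Sigma)$. Let $d$ be admissible and nonseparating in $R$, and choose $x\in\pi$ with $\pair{d,x}=1$. The curve $x^m(d)$ is admissible too, so $P$ contains
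\[
T_{x^m(d)}T_d^{-1}=x^m\,T_d(x)^{-m}.
\]
This loop has class $-m[d]$, and such classes generate $mH_1(\Sigma)$. We may therefore assume $\gamma\in[\pi,\pi]$, and then, by Lemma \ref{heis}, that $\gamma=\zeta_1^k$.

One push-off of $\zeta_1$ separates $S$. The other bounds a two-holed torus together with $a$. So $\zeta_1^k\phi=\phi\pm2k[a]$, and $h=m/2$ divides $k$.

By Lemma \ref{heis}, $\zeta_1^h$ is congruent modulo $K$ to every conjugate of $\zeta_1\cdots\zeta_h$. One such conjugate follows $c$ from $p$ to $\partial\Sigma$, goes around $\partial\Sigma$, and returns. Its push-offs are a copy of $a$ and the boundary $e$ of a neighbourhood of $a\cup c$. Since $T_e=(T_aT_c)^6\in\Gamma$, this loop lies in $P$. Hence $\zeta_1^h\in P$, and so $\gamma\in P$.
\end{proof}

\section{All strata}

Break up the zero $z$ into zeros of orders $k_1,\dots,k_n$, inside a small disc missing the cores. Let $\mathcal C$ be the component of $\HT(\kappa)$ containing the result, and let $G$ be its stabilizer. The cores are still cores of cylinders. They form a basis of $H$, so the $r$-spin structure of $\mathcal C$ is $\bar\phi=\phi\bmod r$. By Theorem \ref{gen},
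\[
\Mod[\phi]\le G\le\Mod[\bar\phi].
\]

Let $J$ be the set of integers that reduce to $\phi(d)$ for some oriented nonseparating curve $d$ with $T_d\in G$.

\begin{lemma}\label{heights}
The set $J$ generates $r\Z$.
\end{lemma}

\begin{proof}
We have $m\in J$, and $J\subset r\Z$ because $G$ preserves $\bar\phi$.

Use period coordinates to choose $\omega\in\mathcal C$ whose absolute periods have rational imaginary parts, while its periods between distinct zeros have irrational imaginary parts. After scaling by an integer, $\operatorname{Im}\int\omega$ defines a map $S\to\mathbb R/\Z$. Its critical points are the zeros of $\omega$, and they have distinct images.

Let $Y$ be the preimage of a short interval about the image of the $i$th zero. Then $\chi(Y)=-k_i$ by the Poincar\'e--Hopf theorem. Each boundary curve of $Y$ is the core of a horizontal cylinder, so its twist lies in $G$. Formula \eqref{euler} for $\phi$ now shows that $k_i$ lies in the group generated by $J$.
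\end{proof}

\begin{prop}\label{stab}
$G=\Mod[\bar\phi]$.
\end{prop}

\begin{proof}
Since $\Mod[\phi]\le G$, a mapping class $f$ lies in $G$ exactly when $f\phi\in G\phi$. Hence
\[
V=\{v\in H:\phi+2v\in G\phi\}=\{v\in H:\tau_v\in G\}
\]
is a $G$-invariant subgroup of $H$. For $v\in V$ and a core $c$, it contains $T_cv-v=\pair{c,v}[c]$. The cores form a basis and lie in one $G$-orbit, so $\pair{c,v}H\subset V$. Consequently, if $V$ contains $k$ times a primitive class, then $kH\subset V$.

Let $k\in J$, with corresponding curve $d$. Since $T_d^{-2}\phi=\phi+2k[d]$, we get $kH\subset V$. If $k$ is even, then $T_d^{-1}\phi=\phi+k[d]$ gives $(k/2)H\subset V$. By Lemma \ref{heights}, $2V\supset\operatorname{lcm}(2,r)H$. So $G$ contains every mapping class preserving $\phi$ modulo $\operatorname{lcm}(2,r)$. This finishes the proof for even $r$.

Let $r$ be odd, and let $q$ be the quadratic form of $\phi$. By Lemma \ref{heights}, some nonseparating $d$ has $T_d\in G$ and $\phi(d)$ odd. Given $f\in\Mod[\bar\phi]$, write $f\phi\equiv\phi+v\pmod 2$ with $v\in H/2H$. If $v=0$, then $f\in G$ by the previous paragraph, so suppose $v\ne0$. Adding $\pair{v,\cdot}$ to $q$ changes its Arf invariant by $q(v)$. Hence $q(v)=0$.

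Thus both $v$ and $[d]$ are represented modulo $2$ by nonseparating curves of odd winding number. Applying suitable maps $\tau_u$, we can represent them by unit curves. By Proposition \ref{trans}(a), some $\Gamma$-conjugate $T_{d'}\in G$ of $T_d$ has $[d']\equiv v\pmod 2$. Then $T_{d'}\phi$ and $f\phi$ agree modulo $2$ and modulo $r$. So $T_{d'}^{-1}f\in G$, and $f\in G$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The component $\mathcal C$ is not hyperelliptic. Otherwise a hyperelliptic involution would commute with the finite-index subgroup $G$. It would then commute with a power of each twist, hence with each twist, contradicting the triviality of the centre.

By Proposition \ref{stab}, taking the spin structure maps the $\Mod(S)$-orbit of $\mathcal C$ bijectively onto the orbit of $\bar\phi$. By \S2, the non-hyperelliptic components and the $r$-spin structures each form one orbit if $r$ is odd, and two orbits if $r$ is even. In the even case the two trees give the two parities, by Lemma \ref{proto}, and so account for both orbits on each side. The map is therefore an equivariant bijection. Statement (1) follows from the orbit sizes in \S2, and statement (2) from equivariance.
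\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} C. Blanchet, M. Palmer and A. Shaukat, \emph{Action of subgroups of the mapping class group on Heisenberg homologies}, arXiv:2306.08614.

\bibitem{Cal} A. Calderon, \emph{Connected components of strata of Abelian differentials over Teichm\"uller space}, Comment. Math. Helv. 95 (2020), 361--420.

\bibitem{CS1} A. Calderon and N. Salter, \emph{Higher spin mapping class groups and strata of Abelian differentials over Teichm\"uller space}, Adv. Math. 389 (2021), 107926.

\bibitem{CS2} A. Calderon and N. Salter, \emph{Framed mapping class groups and the monodromy of strata of abelian differentials}, J. Eur. Math. Soc. 25 (2023), 4719--4790.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{Ham} U. Hamenst\"adt, \emph{Generating the spin mapping class group by Dehn twists}, Ann. H. Lebesgue 4 (2021), 1619--1658.

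\bibitem{HJ} S. Humphries and D. Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. 58 (1989), 366--386.

\bibitem{Joh} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980), 365--373.

\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{Put} A. Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008), 287--301.

\bibitem{Sal} N. Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. 216 (2019), 153--213.

\bibitem{Sipe} P. Sipe, \emph{Roots of the canonical bundle of the universal Teichm\"uller curve and certain subgroups of the mapping class group}, Math. Ann. 260 (1982), 67--92.

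\end{thebibliography}

\end{document}
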